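\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\vol}{vol}

\title{The giant hyperbolic piece of a random link diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the link of a uniformly random diagram with $n$ crossings has, with probability tending to one, exactly one giant hyperbolic piece: one piece of the JSJ decomposition of its complement has volume of order $n$, and all the others have volume $o(n)$. By work of Chapman and Obeidin, the link itself is almost never hyperbolic. We reduce the control of spheres and tori in the complement to a percolation problem for the strands of a random planar map, and solve that problem by peeling and a parity argument.
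\end{abstract}

\maketitle

\section{Introduction}

Whether a typical link in $S^3$ is hyperbolic depends on how the link is chosen. Closures and plat closures of long random braids on a fixed number of strings are hyperbolic \cite{Ma,IM}. On the other hand, hyperbolic knots and links are not generic when they are listed by crossing number \cite{Mal,BM}. The most direct way to choose a link is to draw it. Let $D_n$ be chosen uniformly among the connected rooted link diagrams with $n$ crossings, and let $L_n$ be the link it represents.

There are several criteria which certify hyperbolicity from a diagram. Menasco's criterion applies to alternating diagrams \cite{Me}. That of Futer and Purcell requires six crossings in every twist region \cite{FP}. Lazarovich, Moriah and Pinsky lowered this number to three, first for plats \cite{LMP1} and then in general \cite{LMP2}. Each criterion constrains the whole diagram, and $D_n$ satisfies none of them. Indeed, Chapman \cite{Ch} and Obeidin \cite{Ob} showed that a fixed tangle occurs linearly often in $D_n$, so that $L_n$ is highly composite. Such tangles give linearly many hyperbolic pieces of bounded size, and hence a total volume of order $n$. Linear growth of volume had also been observed in experiments of Dunfield and others; see \cite[\S 3.7]{EZ}. These results leave open whether the complement falls apart entirely into small pieces, along spheres and tori which need not be visible in the diagram. We show that it does not.

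\begin{theorem}\label{thm:main}
Let $V_1(L_n)\ge V_2(L_n)\ge\cdots$ be the volumes of the hyperbolic pieces of the complement of $L_n$. There is a constant $\varepsilon_0>0$ such that, for every $\varepsilon>0$,
\[
\mathbb P\bigl(V_1(L_n)\ge\varepsilon_0 n\ \text{ and }\ V_2(L_n)\le\varepsilon n\bigr)\longrightarrow 1
\qquad\text{as } n\to\infty .
\]
\end{theorem}

Thus one hyperbolic manifold carries a definite fraction of the volume, and no other does. In particular $L_n$ has a prime non-split factor whose crossing number is of order $n$.

The proof uses the over and under information only inside a sparse collection of small tangles, which we call locks. Locks lie in a common hyperbolic piece as soon as the strands of the link join them in a $4$-edge-connected way (Section~\ref{sec:locks}). The main step is that this happens for a random set of crossings of any positive density (Section~\ref{sec:strands}). It combines Angel's method of studying percolation by peeling \cite{An} with a parity obstruction to short strands, of the kind used for spin chains in \cite{AN} and for the mirror model in \cite{KS}. Uniqueness holds because a second giant could be joined to the first by adding one small component, and such an addition hardly changes the law of the link (Section~\ref{sec:unique}).

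The argument gives no explicit value of $\varepsilon_0$. It also relies on the exact enumeration of link diagrams, which has no known counterpart for diagrams with one component. We expect the same answer there.

\begin{conjecture}
Theorem~\ref{thm:main} holds for uniformly random knot diagrams.
\end{conjecture}

\section{Preliminaries}

An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. The letters $C$ and $c$ denote positive constants which do not depend on $n$ and may change from line to line.

\subsection{Shadows}
A \emph{shadow} is a connected $4$-valent graph in the oriented sphere, up to orientation preserving homeomorphism. Its vertices are \emph{crossings}, and its \emph{strands} are the closed curves which go straight through the crossings. A \emph{root} is a distinguished half-edge. Let $S_n$ be a uniform rooted shadow with $n$ crossings. Its law is invariant under moving the root to a uniform half-edge. The diagram $D_n$ is obtained from $S_n$ by tossing a fair coin at each crossing.

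Distances between crossings are graph distances, so a ball of radius $\rho$ has at most $4^{\rho+1}$ crossings. A set of crossings is \emph{$(\eta,\rho)$-dense} if all but at most $\eta n$ crossings are within distance $\rho$ of it. For a set $A$ of crossings, $\partial A$ is the set of edges joining $A$ to its complement $A^c$.

A \emph{tangle shadow} is a $4$-valent graph in a disk with $2\ell$ cyclically labeled ends on the boundary, called \emph{legs}, such that every component meets the boundary. Arcs without crossings are allowed. Tangle shadows are dual to quadrangulations with a general boundary. The number of them with $n$ crossings, and its weighted sum, are (see \cite{BG,Cu})
\[
w(\ell,n)=\frac{3^n\,(2\ell)!\,(2n+\ell-1)!}{\ell!\,(\ell-1)!\,n!\,(n+\ell+1)!},
\qquad
Z_\ell=\sum_{n\ge0}\frac{w(\ell,n)}{12^n}=\frac{2^{\ell+1}(2\ell)!}{\ell!\,(\ell+2)!},
\]
and $Z_0=1$. The \emph{Boltzmann law} gives a tangle shadow with $2\ell$ legs and $n$ crossings the probability $12^{-n}/Z_\ell$. The probability of having $n\ge1$ crossings is then
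\begin{equation}\label{eq:size}
\frac{\ell(\ell+1)(\ell+2)}{(2n+\ell)(2n+\ell+1)}\,2^{-(2n+\ell+1)}\binom{2n+\ell+1}{n}\ \le\ 6\,\ell^3n^{-5/2},
\end{equation}
and for fixed $\ell$ it is asymptotic to a positive multiple of $n^{-5/2}$. Cutting the root edge identifies $S_n$ with a Boltzmann tangle shadow with two legs, conditioned to have $n$ crossings.

We use the following law of large numbers, which is the case of quadrangulations of a theorem of Stufler.

\begin{theorem}[\cite{St}]\label{thm:lln}
Consider a property of rooted shadows which depends only on a ball of fixed radius about the root in the dual quadrangulation. The proportion of the $4n$ rootings of $S_n$ having this property converges in probability to a constant.
\end{theorem}

\begin{remark}\label{rem:patterns}
Let $T$ be a connected tangle diagram with a distinguished half-edge. An \emph{occurrence} of $T$ is a rooting of $D_n$ for which a disk around the root contains a copy of $T$, with the root as that half-edge. By \eqref{eq:size}, Theorem~\ref{thm:lln} and the independence of the coins, the number of occurrences divided by $n$ converges in probability to a positive constant.
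\end{remark}

\subsection{Peeling}
We refer to \cite{Bu,Cu} for this subsection. Choose a leg of a Boltzmann tangle shadow with $2\ell$ legs. With probability $Z_{\ell+1}/(12Z_\ell)$ it ends at a crossing. With probability $Z_jZ_{\ell-1-j}/Z_\ell$ it is an arc to another leg, with $2j$ legs on a given side of it. Revealing which case occurs is called \emph{peeling} the leg. After a sequence of peelings, each chosen according to what has been seen, the unexplored part consists of disks called \emph{holes}. Since the weight $12^{-n}$ is multiplicative, the holes contain independent Boltzmann tangle shadows.

As $\ell\to\infty$, the two probabilities tend to $2/3$ and $Z_j8^{-j-1}$, and
\begin{equation}\label{eq:centered}
2\sum_{j\ge0}Z_j8^{-j-1}=\frac13,\qquad 2\sum_{j\ge0}(j+1)Z_j8^{-j-1}=\frac23 .
\end{equation}
So the limit is a probability law, under which the change in the number of legs of the large hole has mean zero.

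To \emph{follow} a leg $x$ of a hole $H$ is to peel along its strand until the strand reaches another leg $y$ of $H$. This cuts $H$ into smaller holes. The two intervals of old legs between $x$ and $y$ become intervals in two different new holes. All other legs of the new holes are half-edges of the crossings just discovered.

\subsection{Hyperbolic pieces}
A link is a split union of non-split links, its \emph{split parts}. The \emph{hyperbolic pieces} of the link are the hyperbolic pieces in the JSJ decompositions of the exteriors of its split parts. By Thurston \cite{Th2}, these are the pieces which are not Seifert fibered.

Let $N$ be a compact orientable $3$-manifold bounded by tori and spheres, and cap off the spheres. Write $\vol(N)$ for the simplicial volume times the volume $v_3$ of the regular ideal tetrahedron. For a link, $\vol$ refers to the exterior, and equals the sum of the volumes of the hyperbolic pieces. We use three standard properties \cite{Gr,So,Th1}.
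\begin{enumerate}
\item[(V1)] $\vol$ is additive under connected sum and under cutting along incompressible tori.
\item[(V2)] $\vol$ does not increase under Dehn filling.
\item[(V3)] A link with a diagram of $n$ crossings has $\vol\le C_0n$, for a universal constant $C_0$, which we take to be at least $4v_3$.
\end{enumerate}

\subsection{Marked crossings}
\begin{definition}\label{def:tight}
Let $X$ be a set of crossings of a shadow, called \emph{marked}. Color the disjoint union of the strands red and blue. The coloring is \emph{admissible} if the color changes at no more than two points, which lie inside edges, and at every marked crossing the two branches have the same color. Two marked crossings are in the same \emph{class} if they have the same color in every admissible coloring. The set $X$ is \emph{tight} if it is a single class.
\end{definition}

Note that enlarging $X$ can only enlarge the classes.

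\begin{lemma}\label{lem:tight}
Every class $\calC$ of $X$ is contained in a tight subset of $X$.
\end{lemma}

\begin{proof}
If $X$ is not tight, take an admissible coloring in which $\calC$ is blue and the set $X_0$ of red marked crossings is not empty. The red part $\Omega$ of the strands consists of whole strands and at most one arc. By induction it suffices to show that $\calC$ lies in one class of $X\ssm X_0$.

Consider a coloring which is admissible for $X\ssm X_0$. Recolor all of $\Omega$ in one color, namely the one found just before the arc of $\Omega$, if there is an arc. This does not increase the number of color changes. The new coloring is admissible for $X$ and agrees with the old one on $\calC$. Hence $\calC$ has one color.
\end{proof}

\section{Locks in link complements}\label{sec:locks}

\begin{definition}
A \emph{lock} is a ball $B$ with two disjoint properly embedded strings, whose exterior $W$ is irreducible, boundary irreducible, atoroidal and anannular.
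\end{definition}

By a theorem of Myers \cite[Theorem 1.1]{My}, any two strings in a ball are homotopic, fixing their ends, to the strings of a lock. The four-holed sphere $\partial B\cap W$ of a lock is incompressible in $W$. Call a ball \emph{trivial} if it meets the strings, or the link, in the empty set or in one unknotted arc. Since $W$ is irreducible and anannular, a sphere in $B$ which meets the strings in at most two points bounds a trivial ball in $B$.

A family of disjoint locks in a link $L$ is \emph{tight} if it satisfies Definition~\ref{def:tight}, with the components of $L$ as the strands and the locks as the marked crossings. The next proposition is in the tradition of the gluing lemmas of Lickorish \cite{Li} and Myers. Nothing is assumed about the way $L$ is embedded outside the locks.

\begin{proposition}\label{prop:locks}
Let $B_1,\dots,B_k$, $k\ge2$, be a tight family of locks in a link $L$. Then their exteriors $W_i$ lie, up to isotopy and $\pi_1$-injectively, in one hyperbolic piece $P$ of $L$, in which the meridians of their strings are peripheral. Moreover $\vol(P)\ge v_8k$, where $v_8$ is the volume of the regular ideal octahedron.
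\end{proposition}

\begin{proof}
Consider a sphere which misses the locks and meets $L$ in at most two points. Coloring its sides shows that all the locks are on one side. If the other side is not a trivial ball, replace it by one. This preserves tightness, and it lowers the number of components or the genus of a component. After finitely many replacements we reach a link $L_0$, a split or connected summand of $L$, with the following property.
\begin{enumerate}
\item[$(*)$] Every sphere which misses $\bigcup\partial B_i$ and meets $L_0$ in at most two points bounds a trivial ball which misses $\bigcup\partial B_i$.
\end{enumerate}
Let $M$ be the exterior of $L_0$ and let $\Sigma=M\cap\bigcup\partial B_i$.

\medskip
\noindent\underline{Step 1: $\Sigma$ is incompressible.} Otherwise there is a compressing disk outside the locks, with boundary on $\partial B_1$, say. Adding either disk of $\partial B_1$ to it, and pushing off $B_1$, gives a sphere meeting $L_0$ in a positive even number of points. The two numbers add up to four, so both are two. One of the two spheres separates $B_1$ from $B_2$, which contradicts tightness.

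\medskip
\noindent\underline{Step 2: $L_0$ is non-split and prime.} Let $F$ be a sphere meeting $L_0$ in at most two points. Isotope it, transversely to $L_0$, to meet $\bigcup\partial B_i$ in as few curves as possible. If there is a curve, some innermost disk $\Delta\subset F$ meets $L_0$ at most once. By Step~1 or by parity, $\partial\Delta$ bounds a disk $\Delta'$ in some $\partial B_i$ which meets $L_0$ as often as $\Delta$ does. By $(*)$, the disks cobound a trivial ball, and an isotopy across it removes a curve. So there are no curves, and $F$ bounds a trivial ball by $(*)$.

\medskip
\noindent\underline{Step 3: The JSJ tori of $M$ miss the locks.} Make the tori meet $\Sigma$ minimally, and suppose that they meet $W_i$. They do so in incompressible annuli, which are boundary parallel in $W_i$. Take an outermost one. By minimality it is not parallel into $\Sigma$, so it is a tube around a string. Hence its torus can be compressed along a disk which meets $L_0$ once. The resulting sphere bounds a trivial ball by Step~2. The torus is recovered by tubing the sphere along $L_0$. It is compressible if the tube is inside the trivial ball, and boundary parallel if the tube is outside. Both are impossible.

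\medskip
\noindent\underline{Step 4: The piece $P$.} By tightness, the union of the locks and the components through them is connected. So all the $W_i$ lie in one JSJ piece $P$ of $M$, and the meridians of their strings are peripheral in $P$. By Step~1, $\pi_1(W_i)$ injects into $\pi_1(P)$. It contains the group of the closed genus two surface $\partial W_i$. The group of a Seifert manifold with boundary is virtually a product of a free group with $\mathbb Z$, and has no such subgroup. Thus $P$ is hyperbolic. The exterior $M$ is a submanifold, bounded by incompressible tori, of the exterior of a split part of $L$. So $P$ is a hyperbolic piece of $L$.

By Agol, Storm and Thurston \cite[Theorem 9.1]{AST}, together with \cite{Mi}, $\vol(P)$ is at least $-v_8$ times the Euler characteristic of the guts of $P$ cut along $\Sigma$. Each $W_i$ is a component of the guts and has $\chi(W_i)=-1$.
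\end{proof}

\section{Bottlenecks in random shadows}

We need a weak isoperimetric inequality for $S_n$. A nearly sharp one for the infinite quadrangulation was proved by Le Gall and Leh\'ericy \cite{LL}.

\begin{proposition}\label{prop:iso}
Let $b=301$. For every $\eta>0$ there is $C$ such that whp there is a set $U$ of at most $\eta n$ crossings of $S_n$ for which every set $A$ of crossings satisfies
\[
\min\bigl(|A\ssm U|,\ |A^c\ssm U|\bigr)\le C\,|\partial A|^b .
\]
\end{proposition}

Close up a Boltzmann tangle shadow with two legs to a rooted shadow. For $r\ge1$, let $E_r$ be the union of the boundaries of the faces within dual distance $r$ of the face to the left of the root. Let $v$ be the number of crossings in $E_r$.

\begin{lemma}\label{lem:balls}
For every $k$ there is $C$ such that $\E[v^k]\le Cr^{4k}$ for all $r\ge1$.
\end{lemma}

\begin{proof}
The Cori--Vauquelin--Schaeffer bijection \cite{CS} encodes the dual quadrangulation by a plane tree with positive integer labels. The root has label $1$, neighboring labels differ by at most $1$, and the labels are the distances from the root vertex. Each quadrangle gives one edge of the tree, joining two of its vertices. Hence $v$ is at most the number of tree edges whose parent has label at most $r+2$.

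Give an edge whose parent has label $j$ the weight $g_j$, where $g_j=(1+t)/12$ for $j\le r+2$ and $g_j=1/12$ otherwise. The total weights $R_j$ of the trees with root label $j$ form the least nonnegative solution of
\[
R_j=1+g_jR_j(R_{j-1}+R_j+R_{j+1})\quad(j\ge1),\qquad R_0=0 .
\]
We obtain a supersolution from the solution for $t=0$ found in \cite{BDG}. Put $u_j=2/((j+1)(j+2))$, $\sigma_j=u_{j-1}+u_j+u_{j+1}$ and $y_j=2-u_j$. One checks that $\sigma_j-3u_j=u_j\sigma_j$, and therefore
\[
y_j-1-\tfrac1{12}\,y_j(y_{j-1}+y_j+y_{j+1})=\tfrac1{12}\,u_j\sigma_j\ge\tfrac1{12}\,u_j^2 .
\]
Since $y_j\le2$, the sequence $y_j$ is a supersolution when $t=u_{r+2}^2/12\ge cr^{-4}$. Thus $\E[(1+t)^v]\le y_1/Z_1\le2$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
A \emph{bond} is a set of edges dual to a simple cycle. It divides the crossings into two sides. A side with $m\le n/2$ crossings is \emph{narrow} if its bond has at most $m^{1/300}$ edges. Let $U_m$ be the union of the narrow sides whose size is in $[m,2m)$. We claim that
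\begin{equation}\label{eq:Um}
\E|U_m|\le Cn\,m^{-1/4}.
\end{equation}

Put $r=\lceil(2m)^{1/300}\rceil$ and work with the Boltzmann law. Let $\mathcal E$ be the event that there are $n$ crossings and that the root edge lies in the bond of such a side. Reveal $E_r$ by peeling around its faces in order of distance. There remain at most $2v$ holes with legs, each with at most $4v$ legs. A dual cycle of length at most $r$ which crosses the root edge avoids these holes, so each hole lies on one side of it.

Suppose that $v<m/2$. On $\mathcal E$, some hole on the narrow side has at least $m/(4v)$ crossings, and some hole on the other side has at least $n/(8v)$. The size of the second hole is determined by the sizes of all the others. So \eqref{eq:size} gives
\[
\mathbb P(\mathcal E\mid E_r)\le C\,v^2\cdot v^3(v/m)^{3/2}\cdot v^3(v/n)^{5/2}=Cv^{12}m^{-3/2}n^{-5/2}.
\]
If $m/2\le v<n/4$, the same bound follows by considering the second hole alone. If $v\ge n/4$, it is trivial.

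The sides in question whose bonds contain the root edge together cover at most $v+2v\cdot2m\le5vm$ crossings. Now condition on $n$ crossings, and sum over the $2n$ edges using invariance under rerooting. By Lemma~\ref{lem:balls},
\[
\E|U_m|\le Cn\,m\,\E[v^{13}]\,m^{-3/2}\le Cn\,r^{52}m^{-1/2},
\]
which proves \eqref{eq:Um}.

Let $U$ be the union of the $U_m$ over $m=m_0,2m_0,4m_0,\dots$, where $m_0$ is so large that $\E|U|\le\eta n/4$. For fixed $m_1$, membership in the part with $m<m_1$ is a local property. By Theorem~\ref{thm:lln}, that part has size at most $\eta n/2$ whp. The rest has size above $\eta n/2$ with probability at most $Cm_1^{-1/4}/\eta$. As $m_1$ is arbitrary, $|U|\le\eta n$ whp.

Finally, $\partial A$ is a disjoint union of at most $|\partial A|$ bonds. The smaller side of each is either contained in $U$ or has at most $m_0|\partial A|^{300}$ crossings. A path between two crossings which lie in none of these smaller sides crosses each bond an even number of times. So such crossings are all in $A$ or all in $A^c$.
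\end{proof}

\section{Following the strands}\label{sec:strands}

The goal of this section is the following percolation theorem.

\begin{theorem}\label{thm:perc}
Let $\delta,\eta>0$, and mark each crossing of $S_n$ independently with probability $\delta$. There is $\rho$ such that whp some class is $(\eta,\rho)$-dense.
\end{theorem}

\subsection{Long strands}
Let $p_\ell(d)$ be the probability that the strand from leg $0$ of a Boltzmann tangle shadow with $2\ell$ legs ends at leg $d$. We call $|d|$ the \emph{span} of the strand, where $-\ell<d\le\ell$.

\begin{lemma}\label{lem:long}
The limits $p(d)=\lim_{\ell\to\infty}p_\ell(d)$ exist, and $\sum_{d>0}d\,p(d)=\infty$.
\end{lemma}

\begin{proof}
Follow leg $0$, revealing completely each small hole which is cut off. Until the strand ends, the large hole has a positive number of new legs. By \eqref{eq:centered}, in the limit $\ell\to\infty$ this number performs a random walk with mean zero, which cannot stay positive forever. So the numbers of peelings and of legs involved are bounded in probability as $\ell\to\infty$. Repeating the argument, we see that the other ends of the strands from any fixed finite set of legs have a joint limit law. In particular $p$ is a probability distribution on $\mathbb Z$. It is symmetric, because the Boltzmann law is invariant under rotation of the labels.

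Suppose that $\sum|d|\,p(d)<\infty$, and choose $J$ with $\sum_{|d|>J}|d|\,p(d)<1/4$. Let $f(x)$ be the number of strands joining legs $i\le x<j$ with $j-i\le J$. Let $k>2J$ be odd. An odd number of strands have exactly one end in $\{1,\dots,k\}$. Of these, $f(0)+f(k)$ have span at most $J$. The expected number of the others tends to $\sum_{|d|>J}\min(|d|,k)\,p(d)<1/4$. Hence
\begin{equation}\label{eq:parity}
\lim_{\ell\to\infty}\mathbb P\bigl(f(0)+f(k)\text{ is odd}\bigr)\ge\tfrac34\qquad\text{for all odd }k>2J .
\end{equation}

On the other hand, reveal the strands which determine $f(0)$. The large hole which remains is again Boltzmann. If $k$ is large then, with probability close to $1$, the legs near $k$ have not been touched, and their strands in this hole end at untouched legs. So, as $\ell\to\infty$ and then $k\to\infty$, the variables $f(0)$ and $f(k)$ become independent, with the same law. The sum of two such variables is odd with probability at most $1/2$. This contradicts \eqref{eq:parity}.
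\end{proof}

\subsection{Exploring clusters}
Put $\delta_0=\delta/5$. \emph{Light} each half-edge independently with probability $\delta_0$, and let $X_1$ be the set of crossings with a lit half-edge. Let $X_2$ be an independent set which contains each crossing independently with probability $\delta_0$. By monotonicity it suffices to prove Theorem~\ref{thm:perc} for $X=X_1\cup X_2$. The set $X_2$ is not used until \S\ref{sub:closed}.

\begin{definition}
Join two strands if they meet at a crossing of $X_1$. A \emph{cluster} $K$ is the union of the strands in a connected component of the resulting graph. The \emph{legs} of a face $F$ of $K$ are the half-edges at crossings of $K$ which point into $F$. We write $\lambda(F)$ for the number of legs of a face, and likewise for a hole.
\end{definition}

We explore a Boltzmann tangle shadow with two legs in \emph{steps}. In every hole some consecutive legs, possibly none or all, are \emph{spent}. The other legs are \emph{fresh}. A fresh leg is a half-edge of a discovered crossing, of which it is not yet known whether it is lit. A hole without fresh legs is \emph{exhausted}. The initial hole is exhausted. A step in a hole $H$ with at least one leg is defined as follows.
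\begin{enumerate}
\item If $H$ is not exhausted, inspect the fresh leg just before the spent ones, or any leg if none is spent. If it is lit, follow it. Otherwise it becomes spent.
\item If $H$ is exhausted, follow any one of its legs.
\end{enumerate}
When a leg is followed, the new legs are fresh and the old legs keep their status. In both cases the spent legs of each hole remain consecutive. The hole and the leg may be chosen by any rule which uses only the explored part and the lights of its half-edges other than the fresh legs.

\begin{lemma}\label{lem:moments}
For every $k\ge1$ there is $C_k$ with the following property. For any rule, conditionally on the shadow having $n$ crossings, with probability $1-O(n^{-2})$ we have
\[
\sum_H\lambda(H)^k\le C_kn,
\]
where $H$ runs over all exhausted holes which occur during the exploration.
\end{lemma}

\begin{proof}
We first work without conditioning. Let $s(H)$ be the number of spent legs of $H$, and let $\Phi=\sum s(H)^{k+1}$, summed over the current holes. By Lemma~\ref{lem:long} there is $J$ such that $\delta_0\sum_{d=1}^Jd\,p_\ell(d)\ge2$ for all large $\ell$.

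Consider a step in a hole with $2\ell$ legs, $s$ of them spent. An unlit leg changes $s$ to $s+1$. Following a leg never increases $\Phi$. If its strand ends $d<s$ places further on, the spent legs are divided between two holes, which receive $d-1$ and at most $s-d$ of them. A leg is followed with probability at least $\delta_0$, independently of the contents of the hole. So for large $s$, which forces $\ell$ to be large, the conditional expectation of the change in $\Phi$ is at most
\[
(s+1)^{k+1}-s^{k+1}-\delta_0\sum_{d=1}^Jp_\ell(d)\Bigl(s^{k+1}-(s-d)^{k+1}-(d-1)^{k+1}\Bigr).
\]
This is at most $-(k+1)s^k+O(s^{k-1})$. Thus for every $s$ the expected change is at most $C-s^k$.

Let $s_u$ be the value of $s$ at step $u$, with $s_u=0$ after the exploration has ended. Then
\[
\Phi_t+\sum_{u\le t}s_u^k-Ct
\]
is a supermartingale. In particular $\E\sum_{u\le7n}s_u^k\le Cn$. Since this holds for every exponent, Markov's inequality shows that $\max_{u\le7n}s_u\le n^{1/(4k+4)}$ with probability $1-O(n^{-5})$. Stop the supermartingale before the first step which violates this bound. Its increments are then $O(n^{1/4})$. By Azuma's inequality, $\sum_{u\le7n}s_u^k\le Cn$ with probability $1-O(n^{-5})$.

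Conditioning on $n$ crossings multiplies the probability of failure by $O(n^{5/2})$. There are then at most $7n$ steps, because each step makes a half-edge spent or reveals an edge. Finally, step $u$ creates at most two exhausted holes with legs, and each of them has at most $s_u+1$ legs.
\end{proof}

\begin{proposition}\label{prop:cluster}
There is $\theta>0$ such that for all $k$ and $\eta>0$ there is $\rho$ for which the following hold whp in $S_n$.
\begin{enumerate}
\item Every cluster satisfies $\sum_F\lambda(F)^k\le C_kn$, summed over its faces.
\item Some cluster $K$ has at least $\theta n$ crossings.
\item The set of crossings of $K$ is $(\eta,\rho)$-dense.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Use the following rule after the first step. Make steps in holes which are not exhausted, as long as there are any. When all holes are exhausted, it is known which discovered crossings lie in $X_1$. If some leg belongs to such a crossing, or continues the strand of a revealed edge, follow it. Otherwise stop.

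Only edges of the cluster of the root are revealed, and at the end all of them have been. The final holes are exhausted and are the faces of this cluster. By Lemma~\ref{lem:moments} the bound fails for it with probability $O(n^{-2})$. Now take a union bound over the $4n$ rootings.

\medskip
(2) This time continue the steps until the whole shadow is revealed. We may assume that $\sum\lambda(H)^{2b}\le Cn$ over all exhausted holes, so that $\lambda(H)^b\le C\sqrt n$ for each. These holes are nested or disjoint. Let $H$ be a minimal one containing more than $n/2$ crossings. Let $H_1,\dots,H_j$ be the maximal exhausted holes with legs which lie properly inside $H$. Let $A$ be the set of crossings in $H$ which lie in no $H_i$. These crossings are discovered by following one leg of $H$, and then lit legs of crossings so found. Hence $A$ lies in one cluster.

Take $U$ from Proposition~\ref{prop:iso} with $|U|\le n/8$. At least $n/2$ crossings lie outside $H_i$, so $H_i$ contains at most $C\lambda(H_i)^b$ crossings which are not in $U$. By the Cauchy--Schwarz inequality,
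\[
\frac n2\le|A|+\frac n8+C\sum_i\lambda(H_i)^b\le|A|+\frac n8+C\sqrt{jn}.
\]
A leg of $H_i$ is a leg of $H$ or a half-edge at $A$. So $j\le C\sqrt n+4|A|$, and it follows that $|A|\ge\theta n$ for some $\theta>0$.

\medskip
(3) Take $U$ with $|U|\le\min(\eta,\theta)n/2$, and use (1) with the exponent $2b$. At least $\theta n/2$ crossings of $K$ are not in $U$. So a face $F$ of $K$ contains at most $C\lambda(F)^b$ crossings which are not in $U$. At most $n/\rho$ faces contain more than $\rho$ crossings. By the Cauchy--Schwarz inequality they contain at most $|U|+Cn/\sqrt\rho$ crossings in all, which is at most $\eta n$ for large $\rho$. Every other crossing is within distance $\rho$ of $K$.
\end{proof}

\subsection{Closed intervals}\label{sub:closed}
Condition on $S_n$ and $X_1$, and let $K$ be as in Proposition~\ref{prop:cluster}. Splice the strands of $K$ at crossings of $X_1$ into one closed \emph{tour}, which uses each edge of $K$ once and goes straight through the crossings not in $X_1$. The visits of the tour to crossings are \emph{passages}. They are cyclically ordered, and their number $N$ satisfies $\theta n\le N\le2n$.

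\begin{definition}
A \emph{contact} of an interval $I$ of passages is a crossing with one passage in $I$ and one passage outside $I$. The interval is \emph{closed} if none of its contacts lies in $X=X_1\cup X_2$.
\end{definition}

In an admissible coloring the color changes at most twice along the tour. So the red passages form a closed interval, and so do the blue ones.

\begin{lemma}\label{lem:closed}
For every $0<\zeta<\theta/4$ there is $m_0$ such that whp the closed intervals with length in $[m_0,N/2]$ cover at most $\zeta n$ passages.
\end{lemma}

\begin{proof}
Put $a=1/(4b)$. Consider intervals $I$ of length at most $N/2$ and in $[m,2m)$, where $m=m_0,2m_0,4m_0,\dots$. We divide them into three cases. In each, the closed ones cover at most $\zeta n/3$ passages if $m_0$ is large.

\medskip
\noindent\underline{Case 1: $I$ has at least $m^a$ contacts.} Then $I$ is closed with probability at most $(1-\delta_0)^{m^a}$. Each passage lies in at most $4m^2$ intervals with a given $m$. So the expected number of passages covered is at most $2n\sum_m4m^2(1-\delta_0)^{m^a}\le\zeta n/6$, and whp no such interval with $m>n^{1/10}$ is closed. Changing $X_2$ at one crossing changes the number covered by the remaining intervals by $O(n^{1/10})$. By the Efron--Stein inequality that number has variance $o(n^2)$, so it is at most $\zeta n/3$ whp.

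\medskip
\noindent\underline{Case 2: $I$ visits a leg of a face $F$ of $K$ with $\lambda(F)>m^a$.} Here we mean that $I$ visits the crossing to which the leg belongs. By Proposition~\ref{prop:cluster}(1) with $k=8b+1$, there are at most $Cnm^{-2}$ such legs. The intervals through each of them cover at most $4m$ passages. The total over all $m$ is at most $Cn/m_0$.

\medskip
\noindent\underline{Case 3: All other intervals.} Call a face of $K$ \emph{full} if $I$ visits all the crossings on its boundary. Let $A$ consist of the crossings visited by $I$ and the crossings inside full faces. An edge of $K$ in $\partial A$ is one of the two edges at the ends of $I$, or is adjacent to the other passage of a contact. There are at most $4m^a$ such edges.

Any other edge of $\partial A$ begins with a leg which is visited by $I$ and points into a face $F$ which is not full. Then $\lambda(F)\le m^a$. The boundary of $F$ is connected and meets both $A$ and $A^c$, so it contains an edge of $K$ in $\partial A$. Hence there are at most $8m^a$ such faces. Altogether $|\partial A|\le12m^{2a}$.

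Take $U$ from Proposition~\ref{prop:iso} with $|U|\le\zeta n/24$. Then $A$ or $A^c$ has at most $C\sqrt m$ crossings outside $U$, where $C$ does not depend on $m_0$. The set $A^c$ contains at least $N/4-m^a$ crossings of $K$, so for large $n$ the bound holds for $A$. If $m_0$ is large, at least half of the passages of $I$ are therefore at crossings of $U$. There are at most $2|U|$ such passages. Our family of intervals has a subfamily with the same union which covers no passage more than twice. So it covers at most $8|U|\le\zeta n/3$ passages.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Choose $\rho_0$ such that $K$ is $(\eta/2,\rho_0)$-dense whp. Apply Lemma~\ref{lem:closed} with $\zeta<\theta/4$ and $4^{\rho_0+1}\zeta\le\eta/2$. Call an interval \emph{short} if its length is at most $N/2$. For large $n$, every short closed interval has length less than $N/4$. If two of them overlap or are adjacent, their union is again short and closed. So the maximal short closed intervals are disjoint and not adjacent.

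Call a passage \emph{free} if it lies in no short closed interval. A free passage is at a crossing of $X$, since otherwise it would be a closed interval by itself. In an admissible coloring, the red or the blue interval is short, so all free passages have the same color. Their crossings therefore lie in one class. All but $\zeta n$ passages are within $m_0$ steps of a free passage. Hence this class is $(\eta,\rho_0+m_0)$-dense.
\end{proof}

\section{Placing the locks}

The marks of Theorem~\ref{thm:perc} are independent of the shadow, while the locks of $D_n$ are part of it. We pass from one to the other by an exchangeability argument.

\begin{proposition}\label{prop:placing}
For every $\eta>0$ there is $\rho$ such that whp $D_n$ contains a tight family of disjoint subdiagrams which are locks, with the following property. For all but at most $\eta n$ crossings $x$, some lock of the family lies entirely within distance $\rho$ of $x$.
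\end{proposition}

\begin{proof}
\underline{Step 1: Reducing the shadow.} Take a lock whose strings join opposite ends, and a diagram of it with the fewest crossings. The shadow of this diagram is connected and has no loop edges. On each of its four legs add a curl, that is, a crossing with a loop edge. Do this so that the half-edge which follows the loop counterclockwise is the new leg. Call the resulting tangle shadow $Q$, and let $q$ be its number of crossings.

In any shadow, cut the half-edge which follows the loop at every crossing with exactly one loop. A copy of $Q$ is a connected component of the result. Hence distinct copies of $Q$ are disjoint.

Regard $S_n$ as a tangle shadow with two legs, and replace copies of $Q$ by single crossings as long as possible. Replacements of distinct copies commute. So the final shadow $\Gamma$, and the tangle shadow $T_x\subset S_n$ which is contracted to each crossing $x$ of $\Gamma$, do not depend on the order. Let $\calT$ be the set of tangle shadows with four legs which contract to a crossing. The shadows which reduce to a given $\Gamma$ correspond bijectively to the choices of an element of $\calT$ at each crossing of $\Gamma$. Consequently, given $\Gamma$, the $T_x$ are exchangeable. They remain so when we add the coins, and independent marks.

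Each member of $\calT$ consists of two strands joining opposite legs. So the strands of $\Gamma$ correspond to those of $S_n$.

\medskip
\noindent\underline{Step 2: The sizes of the $T_x$.} Let $U$ be as in Proposition~\ref{prop:iso}, with $|U|\le n/(4q)$. If some $T_x$ had more than $n/2$ crossings, then undoing the contractions would give a subtangle with four legs and between $n/(2q)$ and $n/2$ crossings. For large $n$ this contradicts the proposition. Applying the proposition to $T_x$ itself now gives
\begin{equation}\label{eq:Tx}
|T_x\ssm U|\le C_U\quad\text{for all }x,
\end{equation}
where $C_U$ depends only on the bound prescribed for $|U|/n$.

\medskip
\noindent\underline{Step 3: There are many locks.} By Remark~\ref{rem:patterns}, whp at least $\alpha n$ crossings lie in copies of $Q$, for some $\alpha>0$. Use \eqref{eq:Tx} with $|U|\le\alpha n/2$. It shows that, for some $\gamma>0$, at least $2\gamma n$ of the $T_x$ have more than one crossing. At least $\gamma n$ of these have at most $1/\gamma$ crossings.

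Such a $T_x$ is $Q$ with members of $\calT$ substituted for its crossings. A member of $\calT$ becomes isotopic to a single crossing, of either sign, if one strand is put above the other and both are made descending. So some choice of coins makes $T_x$ a lock. Let $X^\circ$ be the set of crossings $x$ of $\Gamma$ for which $T_x$ is a lock in $D_n$. We conclude that $|X^\circ|\ge\beta n$ whp, where $\beta=\gamma\,2^{-1-1/\gamma}$.

\medskip
\noindent\underline{Step 4: The comparison.} Mark the crossings of $S_n$ independently with probability $\beta/2$. Let $X^\bullet$ be the set of $x$ for which $T_x$ contains a mark. Then $|X^\bullet|\le|X^\circ|$ whp. Given $\eta_1>0$, let $\rho_1$ be given by Theorem~\ref{thm:perc}. Call a set of crossings of $\Gamma$ \emph{good} if one of its classes is $(\eta_1,\rho_1)$-dense in $\Gamma$. Every set containing a good set is good.

A coloring of $\Gamma$ which is admissible for $X^\bullet$ lifts to an admissible coloring of $S_n$, and contraction does not increase distances. So $X^\bullet$ is good whp. Let $h(\Gamma,j)$ be the probability that a uniform set of $j$ crossings of $\Gamma$ is good. It is nondecreasing in $j$. By exchangeability,
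\[
\mathbb P(X^\circ\text{ is good})=\E\,h(\Gamma,|X^\circ|)\ge\E\,h(\Gamma,|X^\bullet|)-o(1)=1-o(1).
\]
By Lemma~\ref{lem:tight}, whp $X^\circ$ has a tight subset which is $(\eta_1,\rho_1)$-dense in $\Gamma$. The corresponding locks form a tight family in $L_n$.

It remains to return to distances in $S_n$. Use \eqref{eq:Tx} with $|U|\le\eta n/2$, and take $\eta_1=\eta/(4C_U)$. Put $m=4^{\rho_1+1}/\eta_1$. Discard those $x$ which are further than $\rho_1$ from the tight subset, or within $\rho_1$ of some $y$ for which $T_y$ has more than $m$ crossings. There are at most $2\eta_1n$ of them, so their tangles contain at most $\eta n$ crossings. Every other crossing of $S_n$ has a lock of the family entirely within distance $(\rho_1+1)m$.
\end{proof}

\section{No second giant}\label{sec:unique}

In this section we prove Theorem~\ref{thm:main}. We first show that a monotone local move can rarely cause a large jump, and then that a second giant piece would allow many such jumps.

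\begin{lemma}\label{lem:moves}
Let $f$ be a link invariant with $0\le f\le\vol$. Let $T$ and $T'$ be connected tangle diagrams with the same legs, such that replacing $T$ by $T'$ never decreases $f$. For every $\varepsilon>0$, the expected number of occurrences of $T$ in $D_n$ at which the replacement increases $f$ by at least $\varepsilon n$ is $o(n)$.
\end{lemma}

\begin{proof}
Let $T$ and $T'$ have $t$ and $t'$ crossings. Let $G$ be a uniform tangle diagram with the same number of legs and $n-t$ crossings. Then $T\cup G$ has the law of $D_n$ conditioned on an occurrence of $T$ at the root. If we forget the root, this is the law of $D_n$ weighted by the number of occurrences of $T$. By Remark~\ref{rem:patterns}, the weighting changes the law by $o(1)$ in total variation. The same applies to $T'$. So (V3) gives
\[
\E f(T\cup G)=\E f(L_n)+o(n),\qquad \E f(T'\cup G)=\E f(L_{n+t'-t})+o(n).
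\]
These equations do not use monotonicity. If we apply them to the addition of one curl, which does not change the link, we get $\E f(L_{n+1})=\E f(L_n)+o(n)$. Hence the nonnegative variable $f(T'\cup G)-f(T\cup G)$ has mean $o(n)$. The lemma follows from Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $\Lambda$ be a non-split sublink of a link $\Lambda'$, and let $M$ be the exterior of $\Lambda$.
\begin{enumerate}
\item $V_1(\Lambda')\ge V_1(\Lambda)$.
\item Let $P\ne Y$ be hyperbolic pieces of $\Lambda$. If some component $J$ of $\Lambda'\ssm\Lambda$ can be homotoped in $M$ neither off $P$ nor off $Y$, then $V_1(\Lambda')\ge\vol(P)+\vol(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\Lambda'$ by its split part containing $\Lambda$. In (2) this part contains $J$. The JSJ tori of $\Lambda'$ cut $M$ into regions, each of which is a JSJ piece of $\Lambda'$ or a Dehn filling of one. By (V2), each region has $\vol\le V_1(\Lambda')$.

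As long as one of the tori is compressible in $M$, compress one of them along a disk whose interior misses the family of surfaces. Up to removing balls, this performs a Dehn filling on one region and removes a solid torus summand from another. So the bound on the volumes persists. In the end the family consists of spheres, which bound balls in $M$, and of original tori which are incompressible. Fill in the balls. The hyperbolic pieces of $M$ can be isotoped off the remaining tori. By (V1), the volume of a region is then the total volume of the pieces in it. This proves (1).

If $P$ and $Y$ lay in different regions, one of the original tori would separate them. Since $J$ misses that torus, it could be homotoped off $P$ or off $Y$. This proves (2).
\end{proof}

At a crossing $x$ of a diagram, let $\mu_x$ and $\nu_x$ be the Wirtinger generators of the overpass and of one adjacent arc of the underpass.

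\begin{remark}\label{rem:parabolic}
Let $\mu,\nu$ be non-commuting parabolic elements in the group of a hyperbolic $3$-manifold. After lifting them to matrices of trace $2$, the traces of $\mu\nu^{\pm1}$ are $2\pm z$ with $z\ne0$. So one of $\mu\nu^{\pm1}$ is loxodromic.
\end{remark}

\begin{lemma}\label{lem:essential}
Let $Y$ be a hyperbolic piece of a non-split link with exterior $M$. Every diagram of the link has at least $\vol(Y)/(4v_3)$ crossings $x$ for which one of $\mu_x\nu_x^{\pm1}$ cannot be homotoped off $Y$.
\end{lemma}

\begin{proof}
Push $Y$ into the interior of $M$, and let $\pi_1(M)$ act on the tree dual to $\partial Y$. Its vertices are the lifts of $Y$ and the lifts of the components of $M\ssm Y$. Call the latter \emph{outer}. A loop can be homotoped off $Y$ exactly when it fixes an outer vertex. Identify each lift of $Y$ with $\mathbb H^3$, and the edges at it with parabolic fixed points. A nontrivial element cannot fix two of these edges, so it fixes at most one outer vertex.

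A lift of the vertical arc at $x$ has its ends in outer vertices which are fixed by $\mu_x$ and $\nu_x$ respectively. Call $x$ \emph{essential} if these vertices differ. In that case, either the fixed sets of $\mu_x$ and $\nu_x$ are disjoint, and $\mu_x\nu_x$ fixes no vertex, or they meet at a lift of $Y$, and Remark~\ref{rem:parabolic} applies. Either way, one of $\mu_x\nu_x^{\pm1}$ fixes no outer vertex. It remains to count the essential crossings.

Seen from a lift of $Y$, four outer vertices determine four parabolic points, and so an ideal tetrahedron. Let $\omega$ be the sum of the signed volumes of these tetrahedra over all lifts of $Y$. It is an invariant alternating cocycle on the set of outer vertices. At most one vertex of a tree sees four given vertices in four different directions, so $|\omega|\le v_3$.

We evaluate $\omega$ on the fundamental class of $(M,\partial M)$. To do so, take a triangulation and equivariantly assign outer vertices to the lifts of its vertices, giving each lift of a boundary torus the outer vertex which contains it. As $\omega$ is a cocycle, the result does not depend on these choices, and boundary tori may be replaced by ideal vertices. If $Y$ is a subcomplex, we can make the simplices outside $Y$ degenerate, and straightening shows that the result is $\vol(Y)$.

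Now use the standard triangulation associated with the diagram \cite{We}. It has two finite vertices, and four tetrahedra at each crossing, all of which have the vertical arc as an edge. At a crossing which is not essential, these tetrahedra contribute zero. Each essential crossing contributes at most $4v_3$.
\end{proof}

\begin{lemma}\label{lem:word}
Let $P\ne Y$ be hyperbolic pieces of a non-split link with exterior $M$. Let $g$ be a loxodromic element of a conjugate of $\pi_1(P)$, and suppose that $h\in\pi_1(M)$ cannot be homotoped off $Y$. Then $ghgh^{-1}$ can be homotoped neither off $P$ nor off $Y$.
\end{lemma}

\begin{proof}
In the JSJ tree, $g$ fixes a single vertex $p$, which is a lift of $P$. The element $h$ either fixes a single vertex, which is a lift of $Y$, or translates along an axis through lifts of $Y$. In both cases the segment $[p,hp]$ contains a lift of $Y$. The fixed sets of $g$ and $hgh^{-1}$ are $\{p\}$ and $\{hp\}$. So their product translates along an axis which contains this segment, and hence contains lifts of both $P$ and $Y$.
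\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:placing} with any $\eta\le1/2$. The family has at least $n/(2\cdot4^{\rho+1})$ locks. By Proposition~\ref{prop:locks} they lie in a hyperbolic piece $P$ with $\vol(P)\ge\varepsilon_1n$, where $\varepsilon_1>0$ depends only on $\eta$. The choice $\eta=1/2$ gives the constant $\varepsilon_0$.

Now fix $0<\varepsilon<1$ and take $\eta=\varepsilon/(2C_0)$. We show that whp every hyperbolic piece other than $P$ has volume less than $\varepsilon n$. Let $\Lambda$ be the split part of $L_n$ to which $P$ belongs, and put $\varepsilon_2=\min(\varepsilon,\varepsilon_1)$.

The group of a lock is not abelian. So each lock of the family has a crossing $y$ at which $\mu_y$ and $\nu_y$ do not commute. Call a crossing $x$ \emph{near} if it is within distance $\rho$ of such a crossing $y$. All but $\eta n$ crossings are near. A thin neighborhood of a shortest path from $x$ to $y$ is one of finitely many tangle diagrams $T$. For each of them consider the elements
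\[
\mu_x\mu_y\qquad\text{and}\qquad ghgh^{-1},\quad\text{where }g=\mu_y\nu_y^{\pm1},\ h=\mu_x\nu_x^{\pm1}.
\]
Represent each element by a knot $J$ in the exterior of $T$, and fix a connected diagram $T'$ of $T\cup J$. This gives a finite list of moves, each of which adds a component to the link.

\medskip
\noindent\underline{Case 1: The other split parts.} Let $f$ be the largest volume of a split part of a link. By (V2), adding a component does not decrease $f$. Let $\Lambda_1$ be a split part of $L_n$ of largest volume among those other than $\Lambda$, and suppose that $\vol(\Lambda_1)\ge\varepsilon n$. By (V3), at least $2\eta n$ crossings belong to $\Lambda_1$, and at least $\eta n$ of them are near.

At such a crossing $x$, the knot $J=\mu_x\mu_y$ has nonzero linking number with a component of $\Lambda_1$ and with a component of $\Lambda$. After it is added, $\Lambda$ and $\Lambda_1$ lie in one split part. By (V1) and (V2), that part has volume at least $\vol(\Lambda)+\vol(\Lambda_1)$. So $f$ increases by at least $\varepsilon_2n$ at $\eta n$ occurrences. By Lemma~\ref{lem:moves} this has probability $o(1)$.

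\medskip
\noindent\underline{Case 2: The other pieces of $\Lambda$.} Let $f=V_1$. By Lemma~\ref{lem:merge}(1), adding a component does not decrease $f$. Let $Y$ be a hyperbolic piece of largest volume among those other than $P$, and suppose that $\vol(Y)\ge\varepsilon n$. By Case~1 we may assume that $Y$ is a piece of $\Lambda$.

By Lemma~\ref{lem:essential} there are at least $\eta n$ near crossings $x$ at which one choice of $h$ cannot be homotoped off $Y$. By Proposition~\ref{prop:locks} and Remark~\ref{rem:parabolic}, one choice of $g$ is loxodromic in a conjugate of $\pi_1(P)$. By Lemmas~\ref{lem:word} and~\ref{lem:merge}(2), adding $J=ghgh^{-1}$ produces a piece of volume at least $\vol(P)+\vol(Y)$. Again $f$ increases by at least $\varepsilon_2n$ at $\eta n$ occurrences, and by Lemma~\ref{lem:moves} this has probability $o(1)$.

Hence $V_2(L_n)<\varepsilon n$ whp.
\end{proof}

\end{document}
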